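# Automorphic Solutions to Unconstrained Systems of Generalized Halphen Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-parameter family of quadratic systems of generalized Halphen type in five unconstrained variables is introduced. Exactly twelve members have only single-valued solutions, and these are integrated. Eight are solved by automorphic functions for lattices in $PU(2,1)$ and have no rational first integral. Another has modular solutions of every level and of unbounded genus, from which all the genus zero systems of Harnad and McKay follow by rational maps. No system in fewer variables reaches every level. A system in four variables is solved by Hilbert modular functions.

## 1. Introduction

The link between quadratic differential systems and automorphic functions dates from 1881, when Halphen [Ha] integrated Darboux's equations
$$w_i'=w_i(w_j+w_k)-w_jw_k,\qquad \{i,j,k\}=\{1,2,3\},\qquad {}'=d/d\tau. \tag{1.1}$$
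In the variables $u=w_1$, $v_1=w_1-w_2$, $v_2=w_1-w_3$, they take the form
$$u'=u^2-r(v),\qquad v_i'=2uv_i+B_i(v),\qquad i=1,\dots,n, \tag{1.2}$$
with quadratic forms $r,B_i$. Any system (1.2) will be said to be of *generalized Halphen type*. A Möbius transformation $T$ acts on its solutions by
$$u\mapsto T'\,u\circ T+\frac{T''}{2T'},\qquad v_i\mapsto T'\,v_i\circ T. \tag{1.3}$$
A solution that is meromorphic in a disc and fixed by a Fuchsian group of that disc is called *automorphic* for the group.

A system has the *Painlevé property* if the meromorphic continuation of every local solution is single-valued. Natural boundaries are allowed. It suffices to check this for a dense set of initial values: if continuation along two paths gives different values for one solution, it does so for all nearby solutions.

Ohyama [O] attached a system (1.2) to each Schwarzian equation
$$\{f,\tau\}+2R(f)f'^2=0 \tag{1.4}$$
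with regular singular points $a_1,\dots,a_n,\infty$. Its variables may be taken as
$$u=\frac{f''}{2f'},\qquad v_i=\frac{f'}{2(f-a_i)}. \tag{1.5}$$
Harnad and McKay [HM] solved such systems by replicable functions, which are Hauptmoduls for groups containing some $\Gamma_0(N)$. Their construction is confined to genus zero, and each group needs its own system, in as many as 26 variables. The variables (1.5) also obey $n-2$ quadratic constraints, so the phase space always has dimension three.

The three-dimensional theory has since been developed much further (see [G, Mai]). The nine-variable matrix system of [ACH] reduces to a Schwarzian equation and linear equations. Modular forms of several variables satisfy partial differential systems of a similar kind [Z], in general with algebraic constraints. Two uncoupled copies of (1.1) produce $j(\tau)$ and $j(N\tau)$ for every $N$ with six variables, and Movasati [Mov] has studied a foliation whose algebraic leaves are the curves $X_0(N)$.

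The subject of this paper is the following system in five variables, with a parameter $\delta\in\mathbf C$ and no constraints:
$$\begin{aligned}
u'&=u^2-4v_2^2+2v_1v_4-3\delta^2(v_1^2-6v_1v_2-4v_1v_3-3v_2^2),\\
v_1'&=2uv_1+2Lv_1,\\
v_2'&=2uv_2-4v_2^2+2v_1v_3+4v_1v_4,\\
v_3'&=2uv_3+6v_2v_3+6v_1v_4-Lv_3,\\
v_4'&=2uv_4+4v_2v_4+8v_2v_3+2v_3^2-2Lv_4,
\end{aligned} \tag{1.6}$$
where
$$L:=-2v_2-v_3+2\delta(v_1-3v_2-v_3).$$

**Theorem 1.1:** *The system (1.6) has the Painlevé property if and only if $\delta=2/k$ with*
$$k\in\{2,3,4,5,6,7,8,9,10,12,18,\infty\}. \tag{1.7}$$
*For each of the eight finite values $k\ge5$, the general solution is given by (2.8)–(2.10) in terms of automorphic functions for a lattice in $PU(2,1)$. In these cases it has a circle as natural boundary, and the system has no nonconstant rational first integral.*

**Theorem 1.2:** *(a) For $\delta=0$ and every $N\ge3$, the system (1.6) has a solution, automorphic for $\Gamma_1(N)$, whose ratios $v_i/v_1$ generate the function field of $X_1(N)$. Every system solved in [HM] by a replicable function is the image of an invariant threefold of this one system under a dominant rational map.*

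*(b) For $\delta=1/3$ and every indefinite quaternion algebra over $\mathbf Q$ split by $\mathbf Q(\sqrt{-3})$, there is a solution, with ratios not all constant, that is automorphic for an arithmetic Fuchsian group of that algebra. Hence infinitely many commensurability classes of cocompact groups occur.*

*(c) The number of variables in (a) is optimal. For any autonomous system with rational right-hand sides in at most four variables, there are only finitely many $N$ such that $j(\tau)$ and $j(N\tau)$ are both rational functions of the components of one solution.*

**Theorem 1.3:** *The system*
$$\begin{aligned}
u'&=u^2+64v_1^2+176v_1v_2-288v_2^2+12v_1v_3,\\
v_1'&=2uv_1,\\
v_2'&=2uv_2+36v_2^2-32v_1v_2-v_1v_3,\\
v_3'&=2uv_3+60v_2v_3+80v_2^2-80v_1v_3
\end{aligned} \tag{1.8}$$
*has the Painlevé property. Its general solution is given by (4.2) and (1.3) in terms of Hilbert modular functions for $\mathbf Q(\sqrt5)$, and has a circle as natural boundary.*

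We know of no earlier unconstrained systems (1.2) whose general solution is given by automorphic functions for an irreducible lattice in two variables. Several ingredients, however, are known:

- At $\delta=0$, the weighted form (2.2) of the system and its Weierstrass solution go back to Frobenius and Stickelberger [FS]. The same vector field is studied in [CMV]. What is added at this value is the quadratic form of the equations and the bound (c).
- The lattices in Theorem 1.1 are those of Livné (see [Pa]). The uniformization theorem used for them is due to Deligne and Mostow [DM, Mo].
- The plane foliation underlying (1.8) was found by Mendes and Pereira [MP].
- That geodesic and modular foliations carry projective structures along their leaves is a familiar idea (cf. [DG]).

Section 2 linearizes (1.6), solves it for finite $k$, and proves that (1.7) is necessary. Section 3 treats $k=\infty$ and the solutions automorphic in one variable. Section 4 concerns four variables. The Appendix contains the supporting expansions.

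## 2. Five variable systems and ball quotients

### 2a. Linearization by period integrals

Where $v_1\ne0$, define $Z,p,y,w$, up to a common sign of $Z$ and $y$, by
$$v_1=Z^2,\qquad v_2=p,\qquad v_3=\frac yZ,\qquad v_4=\frac{w}{3Z^2}. \tag{2.1}$$
Then $Z'/Z=u+L$, and (1.6) becomes
$$\begin{aligned}
Z'&=uZ-2pZ-y+2\delta(Z^3-3pZ-y),\\
p'&=2up-4p^2+2Zy+\tfrac43w,\\
y'&=3uy+6py+2Zw,\\
w'&=4uw+4pw+24Zpy+6y^2,\\
u'&=u^2-4p^2+\tfrac23w-3\delta^2(Z^4-6pZ^2-4Zy-3p^2).
\end{aligned} \tag{2.2}$$
Introduce the polynomials
$$P:=x^4-6px^2+4yx+9p^2-2w,\qquad W:=x^3-Zx^2+(u-5p)x+3y+3Zp.$$
The quartic $P$ has invariants
$$g_2=12p^2-2w,\qquad g_3=4p^3-g_2p-y^2,\qquad \Delta=g_2^3-27g_3^2. \tag{2.3}$$
These are homogeneous polynomials in $v$, and $P$ has simple roots exactly when $\Delta\ne0$.

Put $\mu:=(1-\delta)/2$ and
$$g:=(1+2\delta)x^2-2\delta Zx-u-(1+3\delta)p-\delta Z^2,\qquad q:=(1+2\delta)x-(1+4\delta)Z.$$
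Along any solution of (2.2) we have two polynomial identities in $x$, expanded in (A.1) and (A.2):
$$P_\tau+WP_x=4(x^2-Zx+u-2p)P, \tag{2.4}$$
$$g_\tau+Wg_x+g^2=q_xP+(1-\mu)\,qP_x. \tag{2.5}$$
By (2.4), the flow of $x'=W$ carries the roots of $P$ along and preserves their multiplicities.

**Lemma 2.1:** *Suppose $0\le\mu<1$ and $\Delta\ne0$, and let $\rho'/\rho=-\delta(2u-p+Z^2)$. For any arc $\gamma$ joining two roots of $P$, the function*
$$Y:=\rho\int_\gamma P^{-\mu}\,dx \tag{2.6}$$
*satisfies $Y''=0$.*

*Proof:* Move $\gamma$ by the flow of $x'=W$. The definitions give
$$g=W_x-4\mu(x^2-Zx+u-2p)+\rho'/\rho.$$
Hence, by (2.4), every polynomial $h$ in $x$ with coefficients depending on $\tau$ satisfies
$$\frac{d}{d\tau}\Big(\rho\int_\gamma hP^{-\mu}dx\Big)=\rho\int_\gamma(h_\tau+Wh_x+gh)P^{-\mu}dx. \tag{2.7}$$
Apply this with $h=1$ and then with $h=g$. By (2.5),
$$Y''=\rho\int_\gamma(qP^{1-\mu})_x\,dx=0.\qquad\blacksquare$$

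### 2b. Solutions in terms of automorphic functions

A chain of three arcs through the four roots gives a point $[Y]\in\mathbf P^2$. This is a multivalued function of the configuration of roots modulo affine maps. We use the following result ([DM, Mo]; the three geometries are treated together in [Lo]).

**Theorem 2.2 (Deligne–Mostow, Mostow):** *Let $0<\mu<1/2$. The map $[Y]$ is a local isomorphism from the space of ordered configurations to a domain $\mathcal D\subset\mathbf P^2$. This domain is $\mathbf P^2$, an affine plane or a ball according as $4\mu<1$, $4\mu=1$ or $4\mu>1$.*

*Suppose that $2/(1-2\mu)$ is an integer, and that $1/(3\mu-1)$ is an integer if $\mu>1/3$. Then the projective monodromy group $\Gamma$ of the unordered configurations is a lattice in the isometry group of $\mathcal D$. The map $[Y]$ identifies the space of unordered configurations with a Zariski open subset of the algebraic surface $\mathcal D/\Gamma$.*

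For $\delta=2/k$ we have $\mu=\frac12-\frac1k$. Table 1, in which $l:=1/(3\mu-1)$, shows that the hypotheses hold for all finite $k\ge3$ in (1.7). For $k=2$ the conclusion is elementary, since the integrals are differences of roots; here $\mathcal D=\mathbf P^2$ and $\Gamma=S_4$.

**Table 1. Cases with the Painlevé property**

| $k$ | $\mu$ | $l$ | $\mathcal D$ | General solution |
|---|---|---|---|---|
| 2 | 0 | $-1$ | $\mathbf P^2$ | rational |
| 3 | 1/6 | $-2$ | $\mathbf P^2$ | rational |
| 4 | 1/4 | $-4$ | $\mathbf C^2$ | meromorphic off one point |
| 5 | 3/10 | $-10$ | ball | meromorphic in a disc |
| 6 | 1/3 | $\infty$ | ball | meromorphic in a disc |
| 7 | 5/14 | 14 | ball | meromorphic in a disc |
| 8 | 3/8 | 8 | ball | meromorphic in a disc |
| 9 | 7/18 | 6 | ball | meromorphic in a disc |
| 10 | 2/5 | 5 | ball | meromorphic in a disc |
| 12 | 5/12 | 4 | ball | meromorphic in a disc |
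| 18 | 4/9 | 3 | ball | meromorphic in a disc |
| $\infty$ | 1/2 | 2 | see Section 3a | meromorphic in a disc |

The functions $J_1:=y^2/p^3$ and $J_2:=w/p^2$ generate the function field of the space of unordered configurations. They therefore define $\Gamma$-invariant meromorphic functions $\mathcal J_1,\mathcal J_2$ on $\mathcal D$.

Call an initial value, and the solution through it, *regular* if $v_1v_2v_3\Delta\ne0$. By Lemma 2.1, a regular solution satisfies
$$J_i(\tau)=\mathcal J_i([\alpha+\beta\tau]),\qquad i=1,2, \tag{2.8}$$
for constant vectors $\alpha,\beta\in\mathbf C^3$. To recover the solution from (2.8), put $\chi:=Zy/p$. From (2.2),
$$\begin{pmatrix}J_1'\\ J_2'\end{pmatrix}=
\begin{pmatrix}(24-4J_2)J_1&4J_2-6J_1\\ 6J_1+12J_2-\frac83J_2^2&24-4J_2\end{pmatrix}
\begin{pmatrix}p\\ \chi\end{pmatrix}. \tag{2.9}$$
The determinant is $-\frac43\Delta/p^6\ne0$, so this determines $p$ and $\chi$. Then
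$$v_1=\frac{\chi^2}{pJ_1},\quad v_2=p,\quad v_3=\frac{p^2J_1}{\chi},\quad v_4=\frac{p^2J_2}{3v_1},\quad u=\frac{v_1'}{2v_1}-L. \tag{2.10}$$

Since $(J_1',J_2')\ne0$, the vectors $\alpha,\beta$ are independent and span a line in $\mathbf P^2$. The map $v\mapsto(J_1,J_2,J_1',J_2')$ is birational, so the lines arising from regular solutions contain a nonempty open set of lines. By (1.3), all Möbius parametrizations of these lines occur.

Formulae (2.8)–(2.10) continue the solution meromorphically to
$$\Omega:=\{\tau:[\alpha+\beta\tau]\in\mathcal D\}.$$
For $k\le4$ this is the Riemann sphere with at most one point removed, so the solution is single-valued.

For $k\ge5$, $\Omega$ is a disc. Suppose the solution continued across an arc of its boundary. It would be holomorphic and regular at some point $\tau_1$ of that arc. Continuing the identity $[Y]=[\alpha+\beta\tau]$ to $\tau_1$ would place $[\alpha+\beta\tau_1]$ in the open ball, a contradiction. The circle is thus a natural boundary, and the solution is again single-valued. This proves the Painlevé property for all finite $k$ in (1.7).

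Now let $k\ge5$ be finite and let $I$ be a rational first integral. Denote by $C\subset\mathbf C^3$ the cone over the ball. Evaluating $I$ on (2.8)–(2.10) at $\tau=0$ gives a meromorphic function $\hat I(\alpha,\beta)$ on $C\times\mathbf C^3$. It is invariant under the preimage of $\Gamma$ in $GL(3,\mathbf C)$.

The function $\hat I(\alpha+\beta\tau,\beta)$ is locally independent of $\tau$, and the set of $\tau$ with $\alpha+\beta\tau\in C$ is connected. Hence $\hat I$ extends to all pairs for which this set is nonempty. These pairs include
$$(U\times\mathbf C^3)\cup(\mathbf C^3\times U)$$
for any polydisc $U\subset C$. This is a complete Reinhardt domain whose logarithmically convex hull is $\mathbf C^6$.

Meromorphic functions extend to the envelope of holomorphy [KS], so $\hat I$ is meromorphic on $\mathbf C^6$. Being invariant under scalars, it is rational. By Borel's density theorem [B], it is invariant under $GL(3,\mathbf C)$, which is transitive on independent pairs. Thus $\hat I$ is constant. Every regular initial value arises from some $(\alpha,\beta)$, so $I$ is constant too.

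### 2c. Reduction to a triangular case

To show that (1.7) is necessary, let $\delta$ be arbitrary and choose a general initial value for which $P$ has a double root. By (2.4), the solution satisfies
$$P=(x-e)^2\big((x+e)^2-b\big),\qquad p=\frac{2e^2+b}{6},\qquad y=\frac{be}{2}.$$
Put $\ell_0:=(b-4e^2)/6$ and $\ell_1:=Z^2-eZ-b/2$. The equation $x'=W$ for the roots and the equation for $Z$ give
$$\begin{aligned}
e'&=ue-\tfrac23e^3+\tfrac23be+\tfrac12Zb,\\
b'&=b\,(2u+4Ze+\tfrac83e^2+\tfrac13b),\\
(Z+e)'&=(Z+e)(u+\ell_0+2\delta\ell_1).
\end{aligned} \tag{2.11}$$
Define
$$f:=\frac{b}{4e^2},\qquad K:=4e(Z+e),\qquad M:=u+\ell_0+\delta\ell_1,\qquad E:=e^2.$$
Using (2.11) and (A.3), we obtain
$$f'=Kf(1-f),\qquad K'=2MK+\tfrac12K^2f,\qquad M'=M^2+\frac{\delta K^2}{16}\big(\delta+(8\delta-6)f\big), \tag{2.12}$$
$$E'=-\tfrac18\delta K^2+(2M+Kf+\tfrac32\delta K)E-4\delta(1-f)E^2. \tag{2.13}$$
It follows that $f''/2f'=M+K(\frac12-\frac34f)$. One more differentiation shows that $f$ satisfies (1.4) with
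$$R(f)=\frac{4-\delta^2-(8\delta^2-6\delta+4)f+3f^2}{16f^2(1-f)^2}. \tag{2.14}$$
This is the triangular equation with exponent differences
$$\Big(\frac\delta2,\ \frac{1-3\delta}{2},\ \frac12\Big)\quad\text{at}\quad(0,1,\infty).$$

The variables $u,v_i$ are rational in $f,K,M,E$, and (2.13) is a Riccati equation. The whole solution therefore continues meromorphically along any path along which $f$ continues with $f\ne0,1,\infty$. Conversely, $v$ determines $f$, because $P$ has only one double root. So the Painlevé property forces $f$ to be single-valued.

By the classical local analysis of triangle functions [Hi, Ch. 10], this requires each exponent difference to be zero or the reciprocal of an integer. It also requires that no logarithm occur at a point with exponent difference $\pm1$. Thus $\delta/2=1/k$ and $(1-3\delta)/2=1/l$, where $k,l$ are nonzero integers or $\infty$, and
$$\frac3k+\frac1l=\frac12.$$
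Either $(k,l)$ is $(6,\infty)$ or $(\infty,2)$, or else $(k-6)(l-2)=12$. This leaves the values (1.7) and $k=-6$.

For $k=-6$ the numerator in (2.14) is $(f-1)(3f-\frac{35}{9})$. Then $R$ has a simple pole at $f=1$, which produces a logarithm. This value is excluded, and Theorem 1.1 is proved except for sufficiency at $k=\infty$.

## 3. Modular solutions and symmetrization maps

### 3a. Solutions of every level

Let $\delta=0$, and fix $\omega$ with $\omega^2=4\pi i$. Let $\wp,\zeta$ be the Weierstrass functions of the lattice $\omega(\mathbf Z+\tau\mathbf Z)$, with quasi-periods $\eta_1,\eta_2$ belonging to $\omega,\omega\tau$. For $r,s\in\mathbf C$, not both integers, put $z=\omega(r+s\tau)$. As recalled in the Appendix,
$$Z=\zeta(z)-r\eta_1-s\eta_2,\quad p=\wp(z),\quad y=\wp_z(z),\quad w=\wp_{zz}(z),\quad u=\frac{\pi i}{6}E_2(\tau) \tag{3.1}$$
solves (2.2). The quantities (2.3) are then the usual invariants of the lattice.

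Every regular initial value at $\tau_0$ is attained by a transform (1.3) of such a solution. Indeed, $g_2,g_3$ determine a lattice $c^{-1}\omega(\mathbf Z+\tau_1\mathbf Z)$, and $(p,y)$ determines a point modulo this lattice. Take $T(\tau_0)=\tau_1$ and $T'(\tau_0)=c^2$, and choose $r+s\tau_1$ to give that point. By (A.4), $s$ can then be chosen to give the value of $Z$. Finally, $T''(\tau_0)$ can be chosen to give the value of $u$.

The resulting solution is meromorphic in the disc $\operatorname{Im}T\tau>0$. It cannot be continued further, since $1728g_2^3/\Delta=j(T\tau)$ is rational in $v$. This completes the proof of Theorem 1.1.

Now take $(r,s)=(1/N,0)$ with $N\ge3$. Then $Z,p,y,w$ are modular forms for $\Gamma_1(N)$ of weights $1,2,3,4$. The form $Z$ is nonzero, since it tends to $(\pi/\omega)\cot(\pi/N)$ at $i\infty$. Hence the $v_i$ are meromorphic forms of weight two and, by the transformation law of $E_2$, the solution is automorphic for $\Gamma_1(N)$.

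The functions
$$j=1728\,\frac{g_2^3}{\Delta},\qquad \frac{g_2}{g_3}\,p$$
are homogeneous of degree zero in $v$, and they generate the function field of $X_1(N)$ [DS, Prop. 7.5.1]. So do the ratios $v_i/v_1$, therefore.

Let $V_N\subset\mathbf C^5$ be the Zariski closure of this trajectory. It is invariant, and its function field is generated by $u$ and $v_1$ over that of $X_1(N)$. Since $j,j',j''$ are algebraically independent [Mah], $V_N$ has dimension three.

A Hauptmodul $f$ for a group containing $\Gamma_0(N)$ is a rational function of the ratios $v_i/v_1$. (We may replace $N$ by a multiple, so $N\ge3$ is no restriction.) Differentiating by means of (1.6) expresses the variables (1.5) of $f$ as rational functions on $V_N$. This map intertwines the two vector fields, because it does so along a Zariski dense trajectory. It dominates the three-dimensional constraint variety, because $f,f',f''$ are algebraically independent. This proves Theorem 1.2(a).

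### 3b. Solutions with cocompact groups

For $k=6$ the lattice $\Gamma$ is Picard's. In suitable coordinates it is commensurable with the projective unitary group of
$$H=|z_1|^2+|z_2|^2-|z_3|^2$$
over the integers of $F=\mathbf Q(\sqrt{-3})$ [DM, §12].

Every algebra in Theorem 1.2(b) has the form $(-3,m)_{\mathbf Q}$ with $m>0$. Since $H$ is isotropic over $F$, there is $a\in F^3$ with $H(a)=m$. The plane $a^\perp$ has determinant $-m$ modulo norms. Its special unitary group is therefore the norm one group of $(-3,m)_{\mathbf Q}$. The stabilizer of $a^\perp$ in $\Gamma$ acts on the corresponding disc as an arithmetic Fuchsian group of this algebra. This is the standard construction of geodesic curves on Picard surfaces (cf. [CS]).

By the Cayley transform, the unitary group of $H$ over $F$ is dense in $U(2,1)$. The latter is transitive on lines meeting the ball. For fixed $m$, the lines $a^\perp$ are thus dense among all such lines, so by Section 2b one of them comes from a regular solution.

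For this solution, $J_1$ and $J_2$ are invariant under the stabilizer and are not both constant. By (2.9) and (2.10), the solution is automorphic.

If $m$ is a prime congruent to $2$ modulo $3$, the algebra is ramified exactly at $3$ and $m$. These are pairwise nonisomorphic division algebras, so their groups are cocompact and pairwise incommensurable. This proves Theorem 1.2(b).

## 4. Four Variable Systems. Further Remarks.

We first prove Theorem 1.2(c). Fix a rational system in $n\le4$ variables. Suppose the field generated by some solution contains $j(\tau)$ and $j(N\tau)$. The Zariski closure $V$ of the trajectory then dominates $X_0(N)$. The field is closed under differentiation, so it contains $j,j',j''$, and $\dim V\ge3$ by [Mah].

If $V=\mathbf C^n$, a general line dominates $X_0(N)$, which then has genus zero. Otherwise $n=4$, and $V$ is an irreducible invariant hypersurface.

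Clear denominators in the system. By the Darboux–Jouanolou theorem [J, LZ], a polynomial vector field has either finitely many irreducible invariant hypersurfaces or a nonconstant rational first integral $A/B$. In the second case the trajectory, and hence $V$, lies in a member of the pencil spanned by $A$ and $B$. In both cases $\deg V\le d$, where $d$ depends only on the system.

A component of a general plane section of $V$ dominates $X_0(N)$. The genus of $X_0(N)$ is therefore at most $(d-1)(d-2)/2$. Since this genus tends to infinity with $N$, assertion (c) follows.

We turn to Theorem 1.3. Let $\mathbf H$ be the upper half-plane and let $\Gamma$ now be the Hilbert modular group of $\mathbf Q(\sqrt5)$. Its fixed points on $\mathbf H^2$ are isolated, and every invariant meromorphic function is rational on the quotient [Ge]. Two facts are taken from [MP]:

(i) There are generators $\varphi(\tau,\sigma),\psi(\tau,\sigma)$ of the field of modular functions that map the discs $\sigma=\text{const}$ to integral curves of
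$$X=(36\varphi^2-32\varphi-\psi)\,\partial_\varphi+(60\varphi\psi+80\varphi^2-80\psi)\,\partial_\psi. \tag{4.1}$$

(ii) On the minimal resolution of the compactified quotient, this foliation has reduced singularities, and the resolution curves are invariant.

Blowing up a foliation with reduced singularities creates only invariant curves. By (ii), a noninvariant curve on any birational model therefore corresponds to a curve in $\mathbf H^2/\Gamma$.

Define $h$ by $\partial_\tau=hX$ and, for fixed $\sigma$, put
$$u=\frac{h'}{2h},\qquad v_1=h,\qquad v_2=h\varphi,\qquad v_3=h\psi. \tag{4.2}$$
The last three equations of (1.8) follow from (4.1). Since $h$ has weight $(2,0)$, the function $S:=(u'-u^2)/h^2$ is $\Gamma$-invariant, and hence rational in $\varphi,\psi$. It remains to show that
$$S=64+176\varphi-288\varphi^2+12\psi. \tag{4.3}$$

Take a general point of any curve on a smooth birational model, and a local function $s$ that is a coordinate along the leaves. Put $G=Xs$. The chain rule for Schwarzian derivatives gives
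$$S=\tfrac14G_s^2-\tfrac12GG_{ss}-\tfrac12G^2\{\tau,s\}, \tag{4.4}$$
with derivatives taken along the leaves.

We claim that $\{\tau,s\}$ is holomorphic at the point. If the curve is not invariant, then $(\tau,\sigma)$ are local coordinates there, and the claim is clear. If it is invariant, the neighbouring discs of a small flow box lift injectively into discs $\sigma=\text{const}$. On each of them $\tau$ is a univalent function of $s$. The Kraus–Nehari inequality [N] then bounds $\{\tau,s\}$ uniformly near the point, so it has no pole along the curve.

Applying this to curves in the affine plane shows that $S$ is a polynomial. Three further curves determine it.

At infinity use local coordinates $(s,c)$ with $\varphi=s^{-3}$, $\psi=cs^{-5}$, $c\ne0$. Then $dc/ds=-\frac5{36}c^2+O(s)$, so $s$ is a coordinate along the leaves. On the leaf through $(0,c_0)$,
$$G=-12s^{-2}+\tfrac13c_0s^{-1}+O(1),\qquad S=-288s^{-6}+12c_0s^{-5}+O(s^{-4}).$$
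As $c_0$ is general, $S+288\varphi^2-12\psi$ has degree at most $4$ for the weights $(3,5)$. It thus has the form $a_0+a_1\varphi$.

The field $X$ vanishes at $(0,0)$ and at $(\frac{32}{27},\frac{1024}{81})$, with eigenvalues $-16\,(2,5)$ and $\frac{80}{9}(2,3)$ respectively. Both zeros are linearizable by Poincaré's theorem. Resolving them gives noninvariant curves $s=0$ with $G=-16s$ and $G=\frac{80}{9}s$. By (4.4), the values of $S$ at these points are $64$ and $1600/81$. Hence $a_0=64$ and $a_1=176$, which proves (4.3).

For a general initial value, choose $(\tau_1,\sigma)$ to give the ratios $v_2/v_1$ and $v_3/v_1$. Then choose $T$, sending the initial time to $\tau_1$, to give $v_1$ and $u$. The solution is meromorphic in the disc $T^{-1}\mathbf H$.

If it continued across a boundary arc, then at some point of that arc $(\varphi,\psi)$ would lie in the open set where the plane is isomorphic to the smooth part of $\mathbf H^2/\Gamma$. A local lift would give $(T\tau,\sigma)$ a limit in $\mathbf H^2$, which is impossible. The circle is therefore a natural boundary, and Theorem 1.3 is proved.

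Theorem 1.1 classifies the single-valued cases only within the family (1.6), and several questions remain. It is not known to us which other lattices in $PU(2,1)$ admit unconstrained quadratic systems in five variables, or whether real quadratic fields other than $\mathbf Q(\sqrt5)$ occur in four. One may also ask whether any single system reaches all noncongruence subgroups, as the case $\delta=0$ reaches all levels.

## A. Appendix

**The identity (2.4).** Multiplying out gives
$$\begin{aligned}
4(x^2-Zx+u-2p)P-WP_x={}&-6(2up-4p^2+2Zy+\tfrac43w)x^2+4(3uy+6py+2Zw)x\\
&+4(u-2p)(9p^2-2w)-12y(y+Zp).
\end{aligned} \tag{A.1}$$
By (2.2), this equals $-6p'x^2+4y'x+18pp'-2w'=P_\tau$.

**The identity (2.5).** Put $c_1=1+2\delta$ and $c_2=(1+\delta)(1+4\delta)$. After substitution of $Z',p',u'$ from (2.2), both sides equal
$$c_1(3+2\delta)x^4-2c_2Zx^3-6c_1(2+\delta)px^2+\big(2c_1(3+\delta)y+6c_2pZ\big)x+c_1(9p^2-2w)-2c_2Zy. \tag{A.2}$$

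**The equation for $M$.** On the locus of Section 2c we have $g_2=3\ell_0^2$, and
$$\begin{aligned}
u'&=u^2-\ell_0^2-3\delta^2\big(Z^4-(2e^2+b)Z^2-2beZ-\tfrac1{12}(2e^2+b)^2\big),\\
\ell_0'&=2u\ell_0+2\ell_0^2,\\
\ell_1'&=2(u+\ell_0)\ell_1-\tfrac32b(Z+e)^2+2\delta(2Z-e)(Z+e)\ell_1.
\end{aligned}$$
Collecting powers of $\delta$ gives
$$M'-M^2=(Z+e)^2\big(-\tfrac32\delta b+\delta^2(e^2+2b)\big). \tag{A.3}$$

**The Weierstrass solution.** Let $\vartheta$ be the odd theta function vanishing on $\omega(\mathbf Z+\tau\mathbf Z)$. Since $\omega^2=4\pi i$, its heat equation reads $\vartheta_\tau=\vartheta_{zz}$. Hence
$$A:=\vartheta_z/\vartheta=\zeta-\eta_1z/\omega$$
satisfies $A_\tau=A_{zz}+2AA_z$. In the notation of (3.1) we have $u=-2\eta_1/\omega$, and Legendre's relation gives
$$Z=A+\tfrac12s\omega,\qquad A_z=\tfrac12u-p. \tag{A.4}$$
Along $z=\omega(r+s\tau)$ it follows that
$$Z'=A_{zz}+2ZA_z=uZ-2pZ-y. \tag{A.5}$$
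Ramanujan's equation for $E_2$ becomes $u'=u^2-g_2/3$, which is the last equation of (2.2) for $\delta=0$. The operator $\omega^{-1}\partial_r$ commutes with $d/d\tau$ and acts by
$$u\mapsto0,\qquad Z\mapsto\tfrac12u-p,\qquad p\mapsto y,\qquad y\mapsto w,\qquad w\mapsto12py.$$
Applying it three times to (A.5) gives the equations for $p$, $y$ and $w$.
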